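\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bbR}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ham}{\mathrm H}
\newcommand{\Exc}{\mathrm R}
\newcommand{\Disc}{\mathrm D}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the minimax rates for\\ confidence sets of controlled expected size}
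\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the minimax theory of Chzhen, Denis and Hebiri for multi-class confidence sets learned from $n$ labeled and $N$ unlabeled observations. We derive their lower bounds from one reduction, to the problem of finding where a scalar function exceeds its median, and their upper bounds from one deterministic lemma. The lower bounds now hold under a weaker condition on the parameters, and the upper bounds lose their logarithmic factor. One of the original claims needs a qualification. The $(n+N)^{-1/2}$ lower bound on the excess risk rests on supports whose regularity radius shrinks with the sample size, and we prove it in that setting. For a fixed radius we show that it is false, and we find the correct rate up to logarithms.
\end{abstract}

\section{Introduction}

Let $K\ge2$, write $[K]=\{1,\dots,K\}$, and let $(X,Y)\in\bbR^d\times[K]$ be a feature vector and its label, with joint law $\Prob$. A confidence set answers each feature vector with a list of labels. \citet{DH17} proposed to fix the average length of the list and to minimize the probability that it misses $Y$. The minimax rates for this problem are the subject of \citet{CDH19}, cited below as CDH. Our purpose is to give a short and complete derivation of these rates.

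\subsection{Problem statement}

Let $\Prob_X$ be the law of $X$, and let $p_k(x)=\Prob(Y=k\mid X=x)$, so that $(p_1,\dots,p_K)$ maps $\bbR^d$ to the simplex. We work on $\bbR^d\times[K]$, with the function $p(x,k)=p_k(x)$ and the product $\nu$ of $\Prob_X$ and the counting measure. A confidence set $\Gamma:\bbR^d\to2^{[K]}$ is identified with the measurable set $\{(x,k):k\in\Gamma(x)\}$. Its error and its information are
\[
\mathrm P(\Gamma)=\Prob(Y\notin\Gamma(X))=1-\int_\Gamma p\,d\nu,
\qquad
\mathrm I(\Gamma)=\Exp|\Gamma(X)|=\nu(\Gamma).
\]

\begin{ass}[Continuity]\label{ass:cont}
None of the variables $p_k(X)$ has an atom.
\end{ass}

Fix $\beta\in[K-1]$. For a non-increasing function $G$ put $G^{-1}(b)=\inf\{t:G(t)\le b\}$. Define
\[
G(t)=\nu(p>t),\qquad \theta=G^{-1}(\beta),\qquad \Gamma^*=\{p\ge\theta\},\qquad u=|p-\theta|.
\]
Since $G$ is continuous, $\nu(\Gamma^*)=\beta$. The set $\Gamma^*$ is the $\beta$-Oracle: no set of information $\beta$ has a smaller error, as \eqref{eq:R} below shows.

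\subsection{Confidence set estimators}

An estimator $\hat\Gamma$ is built from a sample $\cD_n$ of $n\ge1$ copies of $(X,Y)$ and a sample $\cD_N$ of $N\ge0$ copies of $X$, all independent. CDH call it \emph{supervised} if changing $\cD_N$ changes the output only on a Lebesgue null set, and \emph{semi-supervised} otherwise. Our marginals have densities, so freezing $\cD_N$ does not affect the risk of a supervised estimator. The supervised problem is therefore the case $N=0$, and we treat both problems at once.

\subsection{Minimax estimation}

Write $\Delta(\Gamma)=|\nu(\Gamma)-\beta|$. The three losses of CDH are
\begin{align*}
\Ham(\Gamma)&=\nu(\Gamma\triangle\Gamma^*)&&\text{(Hamming)},\\
\Exc(\Gamma)&=\mathrm P(\Gamma)-\mathrm P(\Gamma^*)+\theta\,(\nu(\Gamma)-\beta)&&\text{(excess risk)},\\
\Disc(\Gamma)&=|\mathrm P(\Gamma)-\mathrm P(\Gamma^*)|+\Delta(\Gamma)&&\text{(discrepancy)}.
\end{align*}
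For a loss $\square\in\{\Ham,\Exc,\Disc\}$ and a family $\cP$ of distributions, let
\[
\cE^\square_{n,N}(\cP)=\inf_{\hat\Gamma}\sup_{\Prob\in\cP}\Exp\,\square(\hat\Gamma),
\]
where the infimum runs over all estimators. With $\gamma$ the smoothness and $\alpha$ the margin exponent of Section~\ref{sec:class}, the rates are expressed through
\[
\eps_n=n^{-\gamma/(2\gamma+d)},\qquad \kappa_{n,N}=(n+N)^{-1/2},\qquad s=\gamma\wedge1.
\]

\subsection{Related works}

Set-valued classification goes back to conformal prediction \citep{VGS05}. \citet{SLW19} fix the error and minimize the size, and \citet{CDHL21} survey the various formulations. Binary classification under a mass constraint, where the threshold is also an unknown quantile, is studied by \citet{CV07}. For a known threshold, the rate $\eps_n^{1+\alpha}$ is due to \citet{AT07} in classification and to \citet{RV09} for density level sets.

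The closest work is CDH. For $\beta\le\lfloor K/2\rfloor-1$ and $2\alpha\lceil\gamma/2\rceil\le d$, its main results are the lower bounds $\eps_n^\alpha\vee\kappa_{n,N}$ for $\Ham$ and $\eps_n^{1+\alpha}\vee\kappa_{n,N}$ for $\Exc$ and $\Disc$. It also gives upper bounds of the same order, with an extra power of $\log n$ for $\Exc$ and $\Disc$. The lower bounds use two unrelated piecewise constructions of the vector $p$, Pinsker's and Fano's inequalities, and a Varshamov--Gilbert code. The upper bounds use a pseudo-oracle, a sup-norm comparison of quantiles, and two peeling arguments.

All our comparisons refer to the arXiv text. Of the journal version \citep{CDH21} we have consulted only the abstract. It retains both the logarithm and the $n^{-1/2}$ barrier for supervised methods, and it announces faster supervised rates under additional smoothness. In fair classification, \citet{ZCD24} also obtain a threshold term that can be smaller than $n^{-1/2}$, assuming a lower bound on the mass near the threshold.

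We keep several ideas of CDH. These are the plug-in estimator, the principle of its Hamming bound, and the split of the lower bound into two marginals with a common regression function and a hypercube with a common marginal. So is the use of a power function to pin the threshold. Mirrored cells appear in CDH and in \citet{RV09}, and bumps on a perforated grid in \citet{AT07}. The excess-risk bound in Lemma~\ref{lem:plug} adapts the classical plug-in comparison \citep[Theorem~2.2]{DGL96}.

\subsection{Main contributions}

\begin{itemize}
\item All our lower bounds are proved in the model $p=\pi+\eta f v$, where only the scalar function $f$ and the marginal vary. The marginals live on unions of cubes, and one testing lemma serves throughout. The proof covers every $K\ge3$, every $\beta\in[K-1]$, and the range $\alpha\gamma\le d$ that CDH expected to be the right one.
\item The upper bounds follow from Lemma~\ref{lem:plug} and one integral. They have no logarithm, so the Hamming and discrepancy rates are exact.
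\item The term $\kappa_{n,N}$ in the excess-risk lower bound depends on how the family of distributions is read. We prove it when the regularity radius of the support may shrink as it does in the construction of CDH. For a fixed radius we do not prove it, because it is false: up to logarithms, the correct term is $\kappa_{n,N}^{1+s/d}$. All the other lower bounds are proved for a fixed radius.
\end{itemize}

\subsection{Organization of the paper}

Section~\ref{sec:class} defines the distributions, and Sections~\ref{sec:lower} and~\ref{sec:upper} state the lower and upper bounds. Section~\ref{sec:disc} discusses the radius and the logarithm. Appendix~\ref{app:tech} lists the standard tools, and Appendices~\ref{app:upper} and~\ref{app:lower} prove the main theorems. Appendix~\ref{app:radius} proves the correction, which the other proofs do not use.

\section{Class of confidence sets}\label{sec:class}

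The letters $c,C$ denote positive constants that depend only on $K$, $d$ and the parameters introduced in this section.

\begin{ass}[Margin]\label{ass:margin}
For given $\alpha,C_1>0$, we have $\nu(u\le t)\le C_1t^\alpha$ for all $t>0$.
\end{ass}

CDH state this label by label and for small $t$, which changes only the value of $C_1$.

\begin{definition}[Strong density]
A set $A\subset\bbR^d$ is $(c_0,r_0)$-regular if $\Leb(A\cap\mathcal B(x,r))\ge c_0\Leb(\mathcal B(x,r))$ for every Euclidean ball with center $x\in A$ and radius $r\le r_0$. The marginal $\Prob_X$ has a strong density if its density lies in $[\mu_{\min},\mu_{\max}]\subset(0,\infty)$ on a compact $(c_0,r_0)$-regular set $A$, and vanishes elsewhere.
\end{definition}

\begin{definition}[H\"older class]
A function $f$ is $(\gamma,L)$-H\"older if it is of class $C^{\lfloor\gamma\rfloor}$ and $|f(x')-f_x(x')|\le L\|x-x'\|^\gamma$ for all $x,x'$. Here $f_x$ is the Taylor polynomial at $x$ of degree $\lfloor\gamma\rfloor$, the integer part of $\gamma$. We write $\|f\|_\gamma$ for the sum of $\|f\|_\infty$ and the least such $L$.
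\end{definition}

\begin{definition}
The family $\cP=\cP(L,\gamma,\alpha)$ consists of the laws that have a strong density and $(\gamma,L)$-H\"older functions $p_k$, and that satisfy Assumptions~\ref{ass:cont} and~\ref{ass:margin}. The family $\cP^\circ_{n,N}\supset\cP$ is defined in the same way, with $r_0$ replaced by $r_0(n+N)^{-1/(2d)}$.
\end{definition}

The family $\cP$ is that of CDH with all its constants fixed. The radius in $\cP^\circ_{n,N}$ is the scale at which the hypotheses in their lower bound are regular; see Section~\ref{sec:radius}.

\section{Lower bounds}\label{sec:lower}

We first record how the losses are related.

\begin{prop}\label{prop:loss}
Under Assumptions~\ref{ass:cont} and~\ref{ass:margin}, every confidence set $\Gamma$ satisfies
\begin{gather}
\Exc(\Gamma)=\int(p-\theta)(\one_{\Gamma^*}-\one_\Gamma)\,d\nu=\int_{\Gamma\triangle\Gamma^*}u\,d\nu,\label{eq:R}\\
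\Exc\vee\Delta\le\Disc\le\Exc+2\Delta,\qquad\qquad \Ham\le C_1t^\alpha+\Exc/t\quad(t>0).\label{eq:compare}
\end{gather}
\end{prop}

\begin{proof}
The identity and the bounds on $\Disc$ follow from the definitions, since $\nu(\Gamma^*)=\beta$ and $0\le\theta\le1$. For the bound on $\Ham$, split $\Gamma\triangle\Gamma^*$ according to whether $u\le t$.
\end{proof}

\subsection{Supervised and semi-supervised estimation}

The family $\cP$ is empty for some values of its auxiliary constants, so a lower bound has to restrict them. The proof of CDH does so implicitly. In the next theorem we take $\mu_{\min}\le1/4$, $\mu_{\max}\ge2^d$, $c_0\le(8\sqrt d)^{-d}$, $r_0\le1/8$, and $C_1$ large enough in terms of $K,d,\gamma,L,\alpha$.

\begin{theorem}\label{thm:lower}
Let $K\ge3$, $\beta\in[K-1]$, $L>0$ and $\alpha\gamma\le d$. There is $c>0$ such that, for all $n\ge1$ and $N\ge0$,
\begin{align}
\cE^\Ham_{n,N}(\cP)&\ge c\,(\eps_n^{\alpha}\vee\kappa_{n,N}),\label{eq:lowH}\\
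\cE^\Disc_{n,N}(\cP)&\ge c\,(\eps_n^{1+\alpha}\vee\kappa_{n,N}),\label{eq:lowD}\\
\cE^\Exc_{n,N}(\cP^\circ_{n,N})&\ge c\,(\eps_n^{1+\alpha}\vee\kappa_{n,N}),\label{eq:lowRo}\\
\cE^\Exc_{n,N}(\cP)&\ge c\,(\eps_n^{1+\alpha}\vee\kappa_{n,N}^{1+s/d}).\label{eq:lowR}
\end{align}
For supervised estimators the bounds hold with $N=0$, whatever the size of the unlabeled sample.
\end{theorem}

Since $\gamma\le2\lceil\gamma/2\rceil$, the hypotheses are weaker than those of CDH. If the radius $r_0$ is allowed to depend on the distribution, the resulting family contains every $\cP^\circ_{n,N}$. Then \eqref{eq:lowH}--\eqref{eq:lowRo} give the supervised and semi-supervised lower bounds of CDH in full.

\subsection{Sketch of the proof}

We tie labels $1$ and $2$ together, keep $\beta-1$ labels well above them, and keep the rest well below. The Oracle must then select the tied pair on half of the feature space, so the threshold becomes a median. Put
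\[
\pi=\frac{(2,2,\overbrace{3,\dots,3}^{\beta-1},\overbrace{1,\dots,1}^{K-\beta-1})}{K+2\beta},
\qquad
v=\Big(1,1,\frac{-2}{K-2},\dots,\frac{-2}{K-2}\Big).
\]
Let $\mu$ be a probability measure on $\bbR^d$ and $f$ a real function with lower median $\tau=\inf\{t:\mu(f>t)\le1/2\}$. We call the pair $(\mu,f)$ \emph{$B$-admissible} if
\[
\|f\|_\gamma\le B,\qquad \mu(f=t)=0\ \ (t\in\bbR),\qquad \mu(|f-\tau|\le t)\le Bt^\alpha\ \ (t>0).
\]

\begin{lemma}[Reduction to a median]\label{lem:reduce}
Let $(\mu,f)$ be $B$-admissible and $\eta=B^{-1}\big(\frac L2\wedge\frac1{18K}\big)$. Let $\Prob_{\mu,f}$ have marginal $\mu$ and regression functions $p_k=\pi_k+\eta v_kf$. This law satisfies the H\"older, continuity and margin conditions, with $C_1$ depending only on $K,L,B,\alpha$. Moreover $p_k\ge1/(6K)$, and
\[
\Gamma^*(x)=\begin{cases}\{1,\dots,\beta+1\}&\text{if }f(x)\ge\tau,\\ \{3,\dots,\beta+1\}&\text{if }f(x)<\tau,\end{cases}
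\qquad u(x,1)=\eta\,|f(x)-\tau|.
\]
\end{lemma}

For the threshold term we string cubes along the diagonal and move a little mass from the first cube to the last. The median jumps from one corner to another, and near a corner a linear function already has margin exponent $d$. For the regression term we take two opposite copies of the usual family of bumps, so that the median is zero by symmetry.

\section{Upper bounds}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $K\ge2$ and $\beta\in[K-1]$. For all $n\ge1$ and $N\ge0$ there is an estimator $\hat\Gamma$ such that, for every $\Prob\in\cP$,
\[
\Exp\,\Ham(\hat\Gamma)\le C(\eps_n^\alpha\vee\kappa_{n,N}),\qquad
\Exp\,\Exc(\hat\Gamma)\le\Exp\,\Disc(\hat\Gamma)\le C(\eps_n^{1+\alpha}\vee\kappa_{n,N}).
\]
Run without $\cD_N$, the estimator is supervised and satisfies these bounds with $N=0$.
\end{theorem}

\subsection{Construction of the estimators}

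The losses are bounded and $\eps_1=1$, so we may assume $n\ge2$. Let $\bar p_k$ be the local polynomial estimator of Lemma~\ref{lem:AT}, computed from the first $\lfloor n/2\rfloor$ labeled observations. To remove ties, put
\[
\hat p(x,k)=\frac{\lfloor n\bar p_k(x)\rfloor+\Phi(x_1)}n,
\]
where $\Phi$ is the standard normal distribution function and $x_1$ is the first coordinate of $x$. Each level set of $\hat p(\cdot,k)$ lies in a hyperplane, so it is $\Prob_X$-null. Let $X'_1,\dots,X'_M$ be the remaining $M=\lceil n/2\rceil+N$ feature vectors, and define
\[
\hat G(t)=\frac1M\sum_{i=1}^M\sum_{k=1}^K\one\{\hat p(X'_i,k)>t\},\qquad
\hat\Gamma=\{\hat p\ge\hat G^{-1}(\beta)\}.
\]

\subsection{Properties of the plug-in confidence sets}

The next lemma is deterministic and holds for an arbitrary threshold.

\begin{lemma}\label{lem:plug}
Let $\hat p$ be a bounded measurable function, $\xi=|\hat p-p|$, $t\in\bbR$ and $\Gamma=\{\hat p\ge t\}$. Then
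\[
\Ham(\Gamma)\le\Delta(\Gamma)+2\,\nu(u\le\xi),\qquad
\Exc(\Gamma)\le2\,|t-\theta|\,\Delta(\Gamma)+\int(2\xi-u)_+\,d\nu.
\]
\end{lemma}

\section{Discussions}\label{sec:disc}

\subsection{Around the regularity radius}\label{sec:radius}

The two hypotheses in Appendix~C.1 of CDH charge three balls with radius of order $(n+N)^{-1/(2d)}$. These balls stay at a constant distance from each other and from the rest of the support. For fixed $(c_0,r_0)$, the support is therefore not regular once $n+N$ is large. Our proof repairs this for $\Ham$ and $\Disc$. For $\Exc$ it cannot be repaired.

\begin{theorem}\label{thm:radius}
Let $K\ge2$, $\beta\in[K-1]$, $n\ge2$ and $\bar n=n+N$. Then
\[
\cE^\Exc_{n,N}(\cP)\le C\Big[(\eps_n\log\bar n)^{1+\alpha}+\Big(\frac{\log\bar n}{\bar n}\Big)^{\frac12(1+\frac sd)}\Big].
\]
\end{theorem}

For $N=0$ this bound is $o(n^{-1/2})$ whenever $2\alpha\gamma>d$. For instance, $K=6$, $\beta=d=\gamma=2$ and $\alpha=1$ satisfy the conditions of CDH, yet a supervised estimator has excess risk $O(n^{-2/3}\log^2n)$ uniformly over $\cP$.

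Theorem~\ref{thm:radius} also shows that \eqref{eq:lowR} is sharp up to a power of $\log n$. Indeed, if $\bar n\le\eps_n^{-2(1+\alpha)}$ then $\log\bar n\le C\log n$, and otherwise Theorem~\ref{thm:upper} already matches \eqref{eq:lowR}.

\subsection{Around the logarithm}

CDH control the error in the threshold by $\|\hat p-p\|_\infty$. They suggest, in their Section~5.3, that the resulting logarithm belongs to the minimax rate. Theorem~\ref{thm:upper} shows that it does not. In Lemma~\ref{lem:plug} the error in the threshold is multiplied by the error in the size, which is of order $\kappa_{n,N}$. It is therefore enough to know that the threshold is bounded.

\section{Conclusion}

Under the conditions of Theorem~\ref{thm:lower}, the minimax rates over $\cP$ are exactly $\eps_n^\alpha\vee\kappa_{n,N}$ for the Hamming loss and $\eps_n^{1+\alpha}\vee\kappa_{n,N}$ for the discrepancy. For these losses supervised methods cannot beat $n^{-1/2}$, and unlabeled data remove the obstacle, as CDH stated. The excess risk has the same barrier when the support may contain small isolated pieces. With a fixed regularity radius its rate is $\eps_n^{1+\alpha}\vee\kappa_{n,N}^{1+s/d}$, up to a logarithmic factor that we have not determined.

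\appendix

\section{Technical results}\label{app:tech}

For probability measures $Q,Q'$ we use the inequalities $\int dQ\wedge dQ'\ge\frac12e^{-\KL(Q,Q')}$ and $\KL(Q,Q')\le\chi^2(Q,Q')$ \citep[Lemmas~2.6 and~2.7]{Tsybakov09}.

\begin{lemma}[\citealp{Assouad83}]\label{lem:assouad}
Let $Q_\sigma$, $\sigma\in\{\pm1\}^J$, be laws of the data, with $\KL(Q_\sigma,Q_{\sigma'})\le b$ whenever $\sigma$ and $\sigma'$ differ in one coordinate. Let $\Lambda_{j,\pm}\ge0$ be functions of a confidence set such that $\Lambda_{j,+}+\Lambda_{j,-}\ge\delta$ for every $j\in J$. Then every estimator satisfies
\[
\max_\sigma\Exp_\sigma\sum_{j\in J}\Lambda_{j,\sigma_j}(\hat\Gamma)\ge\tfrac14e^{-b}\,|J|\,\delta.
\]
\end{lemma}

\begin{proof}
If $\sigma$ and $\sigma'$ differ only at $j$, then
\[
\Exp_\sigma\Lambda_{j,\sigma_j}(\hat\Gamma)+\Exp_{\sigma'}\Lambda_{j,\sigma'_j}(\hat\Gamma)\ge\delta\int dQ_\sigma\wedge dQ_{\sigma'}\ge\tfrac12e^{-b}\delta.
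\]
Average over $\sigma$ and sum over $j$.
\end{proof}

\begin{lemma}[Dvoretzky--Kiefer--Wolfowitz; \citealp{Massart90}]\label{lem:DKW}
The empirical distribution function $F_M$ of $M$ independent draws from $F$ satisfies $\Prob(\|F_M-F\|_\infty>t)\le2e^{-2Mt^2}$ for all $t>0$.
\end{lemma}

\begin{lemma}[{\citealp[Theorem~3.2]{AT07}}]\label{lem:AT}
There are $[0,1]$-valued local polynomial estimators $\bar p_k$, based on $n$ labeled observations, such that for every $\Prob\in\cP$, $\Prob_X$-almost every $x$ and every $t>0$,
\[
\Prob^{\otimes n}\big(|\bar p_k(x)-p_k(x)|\ge t\big)\le C\exp(-ct^2/\eps_n^2).
\]
\end{lemma}

This is their regression bound applied to the binary response $\one\{Y=k\}$, and CDH rely on it as well. For integer $\gamma$, Audibert and Tsybakov define the H\"older class with Taylor degree $\gamma-1$. This only changes $L$. Indeed, a Taylor polynomial of $p_k$ is bounded by $1+L$ on the unit ball around its base point, so its coefficients are bounded by a constant. The same remark gives
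\begin{equation}\label{eq:lip}
|p_k(x)-p_k(x')|\le C\|x-x'\|^s.
\end{equation}

\section{Upper bounds}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:plug}]
The sets $\Gamma$ and $\Gamma'=\{\hat p\ge\theta\}$ are nested, so
\[
\nu(\Gamma\triangle\Gamma')=|\nu(\Gamma)-\nu(\Gamma')|\le\Delta(\Gamma)+\nu(\Gamma'\triangle\Gamma^*).
\]
Since $u\le\xi$ on $\Gamma'\triangle\Gamma^*$, the triangle inequality gives the first bound.

Now put $g=\one_{\Gamma^*}-\one_\Gamma$. Then $(\hat p-t)g\le0$ and $|\int g\,d\nu|=\Delta(\Gamma)$. Inserting $p-\theta=(p-\hat p)+(\hat p-t)+(t-\theta)$ into \eqref{eq:R} gives
\[
\Exc(\Gamma)\le\int\xi|g|\,d\nu+|t-\theta|\,\Delta(\Gamma).
\]
Double this inequality and subtract the identity $\Exc(\Gamma)=\int u|g|\,d\nu$ to get the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\textbf{The size.} Condition on $\hat p$. The function $\tilde G(t)=\nu(\hat p>t)$ is continuous, and $\hat t=\hat G^{-1}(\beta)\in[0,2]$ satisfies $\hat G(\hat t)\le\beta\le\hat G(\hat t-)$. Hence
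\begin{equation}\label{eq:size}
\Delta(\hat\Gamma)=|\tilde G(\hat t)-\beta|\le\|\hat G-\tilde G\|_\infty.
\end{equation}
Lemma~\ref{lem:DKW}, applied to each label, gives $\Exp\,\Delta(\hat\Gamma)\le CM^{-1/2}\le C\kappa_{n,N}$.

\textbf{The regression error.} Since $|\hat p-\bar p|\le1/n\le\eps_n$, Lemma~\ref{lem:AT} gives, for $\nu$-almost every $z$ and every $t\ge0$,
\begin{equation}\label{eq:tail}
\Prob(2\xi(z)\ge t)\le Ce^{-t/\eps_n}.
\end{equation}
Thus $\Prob(u\le\xi)\le Ce^{-u/\eps_n}$ and $\Exp(2\xi-u)_+\le C\eps_ne^{-u/\eps_n}$ at almost every point. By the margin assumption,
\[
\int e^{-u/\eps_n}\,d\nu=\int_0^\infty\nu(u\le\eps_nt)\,e^{-t}\,dt\le C\eps_n^\alpha.
\]
Taking expectations in Lemma~\ref{lem:plug} yields
\[
\Exp\,\Ham(\hat\Gamma)\le C(\kappa_{n,N}+\eps_n^\alpha),\qquad
\Exp\,\Exc(\hat\Gamma)\le C(\kappa_{n,N}+\eps_n^{1+\alpha}).
\]
The bound on $\Disc$ follows from \eqref{eq:compare}.
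\end{proof}

\section{Proof of the lower bounds}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
We have $\sum_kv_k=0$, $0<|v_k|\le2$ and $K+2\beta\le3K$. So the $p_k$ sum to one, are $(\gamma,L)$-H\"older, and have no atoms. Also $|p_k-\pi_k|\le1/(9K)$, whence $p_k\ge1/(6K)$.

Suppose $|t-\pi_1|\le1/(9K)$. Then $p_k\ge t+1/(9K)$ for $3\le k\le\beta+1$, and $p_k\le t-1/(9K)$ for $k>\beta+1$. Therefore
\[
G(t)=\beta-1+2\mu(\pi_1+\eta f>t).
\]
As $|\eta\tau|\le1/(18K)$, it follows that $\theta=\pi_1+\eta\tau$. This gives the formulas for $\Gamma^*$ and $u$. Finally, $\nu(u\le t)\le2B(t/\eta)^\alpha$ for $t<1/(9K)$, and $\nu(u\le t)\le K(9Kt)^\alpha$ for all other $t$.
\end{proof}

Let $\be=(1,\dots,1)$ and $\ell(x)=(x_1+\dots+x_d)/d$. In both parts below, $B$ depends only on $d,\gamma,\alpha$. A ball of radius $r$ contains the concentric cube of half-side $r/\sqrt d$. So, for our $c_0$, a set $A$ is regular up to a given radius as soon as
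\begin{equation}\label{eq:reg}
\Leb\big(A\cap(x+[-r,r]^d)\big)\ge(r/4)^d
\end{equation}
for all $x\in A$ and all $r$ up to that radius.

\subsection{Part I: the threshold term}

Let $\omega=4^{-d}\kappa_{n,N}$. We place a set $S\subset[0,a]^d$ of volume $\omega$ between the unit cubes $Q_-=[-1,0]^d$ and $Q_+=[a,a+1]^d$, in one of two ways:
\begin{itemize}
\item[(i)] $a=\omega^{1/d}$ and $S=[0,a]^d$;
\item[(ii)] $a=1$ and $S=[\frac14,\frac14+b]^d\cup[1-b,1]^d$, where $b=(\omega/2)^{1/d}\le\frac14$.
\end{itemize}
Choice (ii) is needed only for \eqref{eq:lowRo}. On $A=Q_-\cup S\cup Q_+$ define two densities by
\[
\begin{array}{c|ccc}
&Q_-&S&Q_+\\\hline
\mu_0&\frac12&1&\frac12-\omega\\[2pt]
\mu_1&\frac12-\omega&1&\frac12
\end{array}
\]
Fix $\phi$ with $\|\phi\|_\gamma<\infty$ and $\phi(t)=\sgn(t)|t|^s$ on $[-2,2]$, and put
\[
f=\phi(\ell)+\phi(\ell-a).
\]
When $\gamma\ge1$, this is simply the affine function $2\ell-a$ on $A$. The hypotheses are $\Prob_i=\Prob_{\mu_i,f}$ for $i=0,1$, and we index the losses accordingly.

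\medskip\noindent\textbf{The strong density assumption.}
The densities lie in $[\frac14,1]$. At a point of a cube of side at least $r/2$, condition \eqref{eq:reg} is clear. In case (i) the remaining case is $x\in S$ and $2a<r\le1$, and then $x+[-r,r]^d$ contains $[-r/2,0]^d\subset Q_-$. So $A$ is regular up to radius $1$. In case (ii) it is regular up to radius $b\ge\frac18(n+N)^{-1/(2d)}$.

\medskip\noindent\textbf{Admissibility.}
We have $\|f\|_\gamma\le2\|\phi\|_\gamma$. On $A$ the function $f$ is strictly increasing in $\ell$, so its level sets are null. By the table, its lower median under $\mu_i$ is $\tau_i=f(z_i)$, where $z_0=0$ and $z_1=a\be$ are the top corners of $Q_-$ and $S$.

For $x\in A$, the coordinates of $x-z_i$ all have the same sign. Both terms of $f$ increase with $\ell$, so
\begin{equation}\label{eq:corner}
|f(x)-\tau_i|\ge|\ell(x)-\ell(z_i)|^s=(\|x-z_i\|_1/d)^s.
\end{equation}
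Since $\alpha s\le d$, we get $\mu_i(|f-\tau_i|\le t)\le(2d)^dt^{d/s}\le(2d)^dt^\alpha$ for $t\le1$. The final bound is trivial for $t>1$. By Lemma~\ref{lem:reduce}, the hypotheses lie in $\cP$ in case (i) and in $\cP^\circ_{n,N}$ in case (ii).

\medskip\noindent\textbf{Bound on the divergence.}
The hypotheses share their regression function. The divergence between the two laws of $(\cD_n,\cD_N)$, in either order, is thus at most $(n+N)\cdot6\omega^2\le1$, by the $\chi^2$ bound. By Lemma~\ref{lem:assouad} with $|J|=1$, it remains to bound from below the sum of the two losses of an arbitrary set $\Gamma$.

\medskip\noindent\textbf{Hamming loss and excess risk.}
Almost everywhere on $S$, label $1$ belongs to the Oracle of $\Prob_0$ and not to that of $\Prob_1$. Both densities equal $1$ there. In both cases $S\cap[\frac a4,\frac{3a}4]^d$ has volume at least $2^{-d}\omega$, and on this set \eqref{eq:corner} gives $|f-\tau_i|\ge(a/4)^s$. Hence
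\[
\Ham_0(\Gamma)+\Ham_1(\Gamma)\ge\omega,\qquad
\Exc_0(\Gamma)+\Exc_1(\Gamma)\ge\eta\,(a/4)^s\,2^{-d}\omega.
\]
Choice (i) gives the second terms of \eqref{eq:lowH} and \eqref{eq:lowR}. Choice (ii) gives the second term of \eqref{eq:lowRo}.

\medskip\noindent\textbf{Discrepancy.}
Use choice (i). The Oracle of $\Prob_0$ has $\beta+1$ labels on $Q_+$ and $\beta-1$ labels almost everywhere on $Q_-$, and $\mu_0\ge\frac14$ on both cubes. Therefore
\[
\mathrm I_1(\Gamma)-\mathrm I_0(\Gamma)=\omega\Big(\int_{Q_+}|\Gamma(x)|\,dx-\int_{Q_-}|\Gamma(x)|\,dx\Big)\ge\omega\,\big(2-4\Ham_0(\Gamma)\big).
\]
If $\Ham_0(\Gamma)\le\frac14$, then $\Disc_0+\Disc_1\ge\Delta_0+\Delta_1\ge\omega$. Otherwise \eqref{eq:compare}, with $C_1t^\alpha=\frac18$, gives $\Disc_0\ge\Exc_0\ge t/8\ge c\,\omega$. This proves the second term of \eqref{eq:lowD}.

\subsection{Part II: the regression term}

Let $q=\lceil n^{1/(2\gamma+d)}\rceil$ and $h=1/q$, so that $ch^\gamma\le\eps_n\le Ch^\gamma$ and $nh^{2\gamma+d}\le1$. The cells $Q_j=hj+[0,h/2]^d$, $j\in\{0,\dots,q\}^d$, form a product set $T^d\subset[0,2]^d$. Let $\mu$ be uniform on $A=T^d\cup(T^d+4\be)$.

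Fix $\psi$ supported in $(-1,3)$, with $\|\psi\|_\gamma<\infty$ and $\psi(t)=(t/2)^{d/\alpha}$ on $[0,2]$. It exists because $d/\alpha\ge\gamma$: multiply a smooth cutoff by $(t/2)^{d/\alpha}$ if the exponent is an integer, and by $|t/2|^{d/\alpha}$ otherwise. Put
\[
\rho=h^{\alpha\gamma/d}\in[h,1],\qquad J=\{1,\dots,\lfloor\rho/h\rfloor\}^d.
\]
Then $|J|\ge2^{-d}h^{\alpha\gamma-d}$. On each cell $Q_j$ with $j\in J$ we have $\ell\le2\rho$, and hence $\psi(\ell)\le h^\gamma$.

Fix a smooth $\chi$, supported in $(-\frac14,\frac34)^d$ and equal to $1$ on $[0,\frac12]^d$. For $\sigma\in\{\pm1\}^J$ define
\[
F_\sigma(x)=\psi(\ell(x))+2h^\gamma\sum_{j\in J}\sigma_j\,\chi(x/h-j),\qquad
f_\sigma(x)=F_\sigma(x)-F_\sigma(x-4\be).
\]
The two terms of $f_\sigma$ are supported in the disjoint slabs $\{-1<\ell<3\}$ and $\{3<\ell<7\}$. By construction,
\begin{equation}\label{eq:cells}
\sigma_jF_\sigma\ge h^\gamma\ge\psi(\ell)\ \text{ on $Q_j$ for $j\in J$},\qquad
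F_\sigma=\psi(\ell)\ \text{ on the other cells}.
\end{equation}
The hypotheses are the laws $\Prob_{\mu,f_\sigma}$.

\medskip\noindent\textbf{The strong density assumption.}
Since $\Leb(T)\in[\frac12,1]$, the density lies in $[\frac12,2^{d-1}]$. Let $t\in T$ and $r\le1$. The set $T\cap[t-r,t+r]$ has length at least $r/2$ if $r\le h$, and at least $\lfloor r/h\rfloor h/2\ge r/4$ otherwise. Taking products gives \eqref{eq:reg}.

\medskip\noindent\textbf{Admissibility.}
The bumps have disjoint supports, so the derivatives of order $i\le\lfloor\gamma\rfloor+1$ of the second term of $F_\sigma$ are bounded by $Ch^{\gamma-i}$. With $l=\lfloor\gamma\rfloor$, its Taylor remainder at distance $r$ is at most $Ch^\gamma\min\{(r/h)^l,(r/h)^{l+1}\}\le Cr^\gamma$. Thus $\|f_\sigma\|_\gamma$ is bounded in terms of $d,\gamma,\alpha$.

On each cell $f_\sigma$ is strictly monotone in $\ell$, so its level sets are null. Its law under $\mu$ is symmetric. That law charges every interval $(-t,0)$, because of the cell at the corner $4\be$, which carries no bump. Hence the lower median is $0$ for every $\sigma$. By \eqref{eq:cells}, $|F_\sigma|\ge\psi(\ell)$ on $T^d$, and so
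\[
\mu(|f_\sigma|\le t)\le2^d\Leb\{x\in[0,2]^d:\ell(x)\le2t^{\alpha/d}\}\le(4d)^dt^\alpha.
\]
By Lemma~\ref{lem:reduce}, all the hypotheses lie in $\cP$.

\medskip\noindent\textbf{Bound on the divergence.}
The law of $\cD_N$ does not depend on $\sigma$. Changing one sign changes $f_\sigma$, within $A$, by $4h^\gamma$ on two cells of total mass at most $h^d$. Since $p_k\ge1/(6K)$, the $\chi^2$ bound shows that the divergence between the two laws of the data is at most $Cnh^{2\gamma+d}\le C$.

\medskip\noindent\textbf{The losses.}
For $j\in J$ let
\[
\Lambda_{j,+}(\Gamma)=\mu\{x\in Q_j:1\notin\Gamma(x)\},\qquad
\Lambda_{j,-}(\Gamma)=\mu\{x\in Q_j:1\in\Gamma(x)\}.
\]
Their sum is $\mu(Q_j)\ge ch^d$. By \eqref{eq:cells} and Lemma~\ref{lem:reduce}, under hypothesis $\sigma$,
\[
\Ham\ge\sum_{j\in J}\Lambda_{j,\sigma_j},\qquad
\Disc\ge\Exc\ge\eta h^\gamma\sum_{j\in J}\Lambda_{j,\sigma_j}.
\]
Since $|J|h^d\ge2^{-d}h^{\alpha\gamma}$, Lemma~\ref{lem:assouad} gives the lower bound $c\eps_n^\alpha$ for $\Ham$ and the lower bound $c\eps_n^{1+\alpha}$ for $\Exc$ and $\Disc$. Together with Part~I, this proves Theorem~\ref{thm:lower}. \qed

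\medskip
If one also admits $\alpha=0$, the margin condition is void and the first terms dominate. Part~II then applies with $\rho=1$ and with $\psi(t)=h^\gamma t/2$ on $[0,2]$.

\section{The excess risk for a fixed radius}\label{app:radius}

We prove Theorem~\ref{thm:radius}. Keep $\hat p$, $\hat G$ and $M$ from Section~\ref{sec:upper}, and put
\[
\delta=\eps_n\log\bar n,\qquad\lambda=K\sqrt{\frac{\log\bar n}M},\qquad
\hat t=\frac{\hat G^{-1}(\beta+\lambda)+\hat G^{-1}(\beta-\lambda)}2,\qquad
\check\Gamma=\{\hat p\ge\hat t\}.
\]
We may assume that $\bar n$ is large, and so that $\lambda$ is small. Averaging two quantiles keeps the threshold inside any wide gap in the values of $p$.

\medskip\noindent\textbf{A good event.}
Let $G_M$ be defined like $\hat G$, with $p$ in place of $\hat p$. Put
\[
t_\pm=G_M^{-1}(\beta\mp\lambda),\qquad t_0=\frac{t_++t_-}2,\qquad g=\frac{t_+-t_-}2.
\]
By \eqref{eq:tail}, $\Exp\,\nu(\xi>\delta)\le C\bar n^{-2}$. By this bound and Lemma~\ref{lem:DKW}, outside an event of probability $C/\bar n$ we have
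\[
\|G_M-G\|_\infty\le\lambda\qquad\text{and}\qquad\xi(X'_i,k)\le\delta\ \text{ for all }i,k.
\]
Assume both from now on. The first gives $t_-\le\theta\le t_+$, because $G_M(\theta)\le\beta+\lambda$ and $G(t_+)\le\beta$. Arguing as in \eqref{eq:size}, it also gives $\nu(t_-\le p\le t_+)\le4\lambda$. The second gives $|\hat t-t_0|\le\delta$.

\medskip\noindent\textbf{The values of $p$.}
Let $A$ be the support of $\Prob_X$, and let $V=p(A\times[K])$. The set $V$ is compact. It contains $\theta$, because $G(t)>\beta=G(\theta)$ for all $t<\theta$. By \eqref{eq:lip} and the strong density assumption,
\[
\nu(|p-y|\le w)\ge cw^{d/s}\qquad\text{for all }y\in V\text{ and }0<w\le c.
\]
This is the step that uses a fixed radius. Choose $w=C\lambda^{s/d}$ so that the right side exceeds $4\lambda$. Then $V$ does not meet $[t_-+w,\,t_+-w]$.

\medskip\noindent\textbf{The errors.}
Consider the points of $A\times[K]$ that lie in $\check\Gamma\triangle\Gamma^*$ and satisfy $\xi\le\delta$. At such a point, $p$ belongs to $V\cap W$, where $W$ is the smallest interval containing $\theta$ and $[t_0-2\delta,t_0+2\delta]$.

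If $g\le4\delta$, then $u\le6\delta$ at these points. By the margin assumption they contribute at most $C\delta^{1+\alpha}$ to \eqref{eq:R}.

If $g>4\delta$, then $W\subset[t_-,t_+]$, so these points have measure at most $4\lambda$. We claim that $u\le4w$ at each of them. This is clear when $g\le2w$. When $g>2w$, the interval $[t_0-2\delta,t_0+2\delta]$ lies inside $[t_-+w,t_+-w]$, which misses $V$. As $\theta\in V$, the set $V\cap W$ then lies in just one of $[t_-,t_-+w]$ and $[t_+-w,t_+]$, and so $u\le w$. The contribution to \eqref{eq:R} is therefore at most $16\lambda w$.

Adding the contributions of the set $\{\xi>\delta\}$ and of the exceptional event, we obtain
\[
\Exp\,\Exc(\check\Gamma)\le C\big(\delta^{1+\alpha}+\lambda^{1+s/d}+1/\bar n\big).
\]
Since $1/\bar n\le\lambda^2\le\lambda^{1+s/d}$ and $M\ge\bar n/2$, the theorem follows. \qed

\end{document}
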